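\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Irreducibility of varieties of spherical designs]
{Irreducibility of the varieties of spherical designs and Chebyshev-type cubature formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be the dimension of the space of polynomials of degree at most
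$t\ge 3$ on $\Sp^d$ or $\R^d$, $d\ge 2$. It is shown that for $N\ge D$
the equations of an equal weight cubature formula of degree $t$ with $N$
nodes generate a prime ideal of the expected codimension, whatever the
prescribed moments are. The bound $N\ge D$ is asymptotically sharp.
It follows that every nondegenerate spherical $t$-design with at least
$D$ points is a limit of $t$-designs in which any $D$ of the points are
unisolvent for interpolation.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A list $X=(x_1,\dots,x_N)$ of points on the unit sphere
$\Sp^d\subset\R^{d+1}$ is a \emph{spherical $t$-design} \cite{DGS} if
\begin{equation}\label{design}
\frac1N\sum_{j=1}^N P(x_j)=\int_{\Sp^d}P\,d\sigma,
\qquad P\in\Pi_t.
\end{equation}
Here $\sigma$ is the normalized surface measure and $\Pi_t$ is the space
of polynomials of degree at most $t$ on $\Sp^d$. For other measures on
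$\Sp^d$ or $\R^d$ one speaks of Chebyshev-type cubature formulas.
We put $D_k:=\dim\Pi_k$ and $D:=D_t$.

Much is known about the existence of solutions of (\ref{design}).
Bondarenko, Radchenko, and Viazovska \cite{BRV} proved that they exist for
all $N\ge C_dt^d$. On $\Sp^2$, Xu and Xu \cite{XX} recently obtained them
for all $N\ge ct^2$, where $c>4/(\pi\sqrt3)$ and $t$ is large; see also
\cite{Sq}. This paper is concerned with the set of all solutions and with
two questions about it. Does this set form, over $\C$, a single
irreducible variety of the dimension predicted by counting equations?
Do the equations force linear dependencies among the point evaluations,
beyond those that hold for every set of $N$ points?

In the quadratic case of unit norm tight frames these questions were
studied by Cahill, Mixon, and Strawn \cite{CMS}, who proved irreducibility
and deduced that a generic frame has full spark. Ideals generated by power
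sums of scalar variables were studied by Conca, Krattenthaler, and Watanabe
\cite{CKW}. We answer both questions for all degrees $t\ge3$, in all
dimensions $d\ge2$, as soon as there are $N\ge D$ nodes.

We treat two cases together. In the \emph{spherical case}
\[
M_s:=\{z\in\C^{d+1}: Q(z)=s\},\qquad Q(z):=z_0^2+\dots+z_d^2,\quad s\in\C,
\]
and a monomial is called \emph{basic} if its degree in $z_0$ is at most
one. In the \emph{affine case} $M_s:=\C^d$ for every $s$, the coordinates
are $z_1,\dots,z_d$, and all monomials are basic. We list the basic
monomials as $f_1=1,f_2,f_3,\dots$ in order of nondecreasing degree and set
\[
F_i(X):=\sum_{j=1}^N f_i(x_j).
\]
For $\lambda=(\lambda_2,\dots,\lambda_D)\in\C^{D-1}$ let
\begin{equation}\label{def-V}
V(s,\lambda):=\{X\in M_s^N: F_i(X)=\lambda_i,\ 2\le i\le D\}.
\end{equation}
Let $I(s,\lambda)$ be the ideal generated by the polynomials
$F_i-\lambda_i$, together with $Q(x_1)-s,\dots,Q(x_N)-s$ in the spherical
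case. The spherical $t$-designs are the real points of $V(1,\lambda)$ with
$\lambda_i=N\int f_i\,d\sigma$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $t\ge3$, and $N\ge D$. Then for all $s$ and $\lambda$ the
ideal $I(s,\lambda)$ is prime and
\[
\dim V(s,\lambda)=dN-D+1.
\]
\end{theorem}

The conclusion is false for $N<D_{t-1}$ (Remark~\ref{rem:sharp}), and
$D_{t-1}/D_t\to1$ as $t\to\infty$. So the number of nodes in
Theorem~\ref{thm:main} is asymptotically the smallest possible.

\begin{definition}\label{def:general}
A list $X$ is in \emph{general position} if for every $k\ge0$ and every
sublist $Y$ the evaluation map $\Pi_k\to\C^{Y}$ has rank $\min\{\#Y,D_k\}$.
A list of points of $\Sp^d$ or $\R^d$ is \emph{nondegenerate} if no
nonconstant real $P\in\Pi_t$ has a critical point at each of them.
\end{definition}

On the sphere, critical points are understood with respect to the
tangential gradient. Nondegeneracy says exactly that the Jacobian matrix
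of the equations (\ref{def-V}) has full rank.

\begin{theorem}\label{thm:real}
Let $d\ge2$, $t\ge3$, and let $X$ be a nondegenerate list of $N\ge D$
points of $\Sp^d$ or $\R^d$. Then arbitrarily close to $X$ there are real
lists $X'$ in general position such that
\[
\sum_{j=1}^NP(x_j')=\sum_{j=1}^NP(x_j),\qquad P\in\Pi_t,
\]
and the $\binom N2$ distances between the points of $X'$ are all different.
\end{theorem}

Combined with \cite{BRV, XX}, this gives $t$-designs in general position
on $\Sp^d$ for all $N\ge C_d't^d$, and on $\Sp^2$ for all $N\ge(t+1)^2$
when $t$ is large (\S\ref{sec:designs}). Any $D$ nodes of such a design
form a fundamental system for interpolation in the sense of
\cite{CFL, CW}, where the case $d=2$, $N=D$ was investigated by
verified computation.

The usual estimate for the dimension of the singular locus gives
irreducibility only when $N$ is about $2D$. To reach $N=D$ we count the
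solutions over finite fields, as was done for other moduli problems by
Browning and Vishe \cite{BV}. The exponential sums that arise are estimated
by Hooley's method of moments \cite{Ho}, and the polynomials with large
sums turn out to be few. A separate construction supplies one smooth
point, which shows that the variety is reduced.

Our results do not produce real designs of new sizes, and they give no
bound for the Lebesgue constants. The range $N<D$ for the measure $\sigma$,
which contains the size $t^2/2$ conjectured on $\Sp^2$ by Hardin and
Sloane \cite{HS}, remains open.

The paper has the following plan. The algebraic and arithmetic tools are
collected in \S\ref{sec:prelim}. In \S\ref{sec:nodes} we construct complex
interpolation nodes with prescribed moments. Theorem~\ref{thm:main} is
proved in \S\ref{sec:irreducible} and Theorem~\ref{thm:real} in
\S\ref{sec:position}. They are applied to spherical designs in
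\S\ref{sec:designs}. Several lemmas are proved in the appendix,
\S\ref{appendix}.

Unless stated otherwise, $c$ and the constants in $O(\cdot)$ depend only
on $d$, $t$, and $N$, and $c$ may change from line to line. The letter $p$
denotes an odd prime and $q$ a power of $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials on $M_s$}

Since $Q$ is monic of degree two in $z_0$, the basic monomials form a basis
of the coordinate ring of $M_s$ over any field. Reducing a polynomial to
this basis does not increase its degree. Thus $f_1,\dots,f_{D_k}$ is a basis
of $\Pi_k$. Let $h_k$ be the number of basic monomials of degree $k$.
For $d\ge2$ we have
\begin{equation}\label{increasing}
1=h_0<h_1<h_2<\cdots.
\end{equation}
A list of $D$ points is \emph{unisolvent} if
$\det(f_i(x_j))_{i,j\le D}\ne0$.

Over an algebraically closed field of characteristic different from two,
$M_0$ is an irreducible rational variety of dimension $d$. It is normal,
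being an affine space or a hypersurface of dimension $d\ge 2$ with one
singular point. Its coordinate ring is a graded domain whose part of degree
zero is the ground field. Hence degrees add under multiplication, and the
only units are the nonzero constants.

\subsection{Points over finite fields}

We use the estimates of Lang and Weil \cite{LW}. If $Z$ is an affine
algebraic set of dimension $e$ defined over $\F_q$, then
$\#Z(\F_q)\le Aq^e$. If $Z$ is also geometrically irreducible, then
\begin{equation}\label{LW}
|\#Z(\F_q)-q^e|\le Aq^{e-1/2}.
\end{equation}
Here $A$ depends only on the number of variables and on the number and
degrees of the equations. The following consequence is standard.

\begin{lemma}\label{lem:count}
Let $Z$ be given by polynomial equations with integer coefficients, and
suppose that $p^{-e}\#Z(\F_p)\to1$ as $p\to\infty$. Then $Z(\C)$ has
dimension $e$ and has exactly one irreducible component of this dimension.
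\end{lemma}

\noindent
{\bf Proof.}
Let $Z(\C)$ have dimension $e'$ and $r$ components of dimension $e'$.
All components are defined over a number field. Modulo all but finitely
many primes of this field they remain distinct, geometrically irreducible,
and of the same dimensions, and they cover $Z$; see \cite[\S9]{EGA}.
Infinitely many $p$ split completely in the field. Along these,
(\ref{LW}) gives $\#Z(\F_p)=(r+o(1))p^{e'}$. Hence $e'=e$ and $r=1$.
\qed

\medskip

For a polynomial $P$ of degree at most $t$ over $\F_p$, put
\[
S_n(P):=\sum_{x\in M_0(\F_{p^n})}
\exp\Big(\frac{2\pi i}{p}\Tr_{\F_{p^n}/\F_p}P(x)\Big),
\qquad S(P):=S_1(P).
\]
The next statement combines the rationality of the associated $L$-function,
Bombieri's bound for its total degree, and Deligne's theorem on weights.

\begin{theorem}[\cite{Bo, De}]\label{thm:Deligne}
There are distinct nonzero algebraic numbers $\alpha_\nu$, nonzero integers
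$m_\nu$ with $\sum_\nu|m_\nu|\le c$, and integers $w_\nu$ such that
\[
S_n(P)=\sum_\nu m_\nu\alpha_\nu^n,\qquad n\ge1,
\]
and every conjugate of $\alpha_\nu$ has modulus $p^{w_\nu/2}$.
\end{theorem}

\subsection{Leading forms}

We write $g^*$ for the homogeneous part of highest degree of a
polynomial~$g$.

\begin{lemma}\label{lem:leading}
Let $g_1,\dots,g_k$ be nonconstant complex polynomials such that
$g_1^*,\dots,g_k^*$ is a regular sequence. Put $I=(g_1,\dots,g_k)$ and
$I^*=(g_1^*,\dots,g_k^*)$.

$(a)$ Every $g\in I$ can be written as $g=\sum_i a_ig_i$ with
$\deg a_i+\deg g_i\le\deg g$.

$(b)$ If $I^*$ is prime, then $I$ is prime, and their zero sets have the
same dimension.
\end{lemma}

This lemma is well known. We include its short proof in the appendix.

\section{Construction of complex nodes with prescribed moments}\label{sec:nodes}

In this section $t\ge0$ is arbitrary. Denote by $\Phi$ the polynomial map
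whose components are $F_2,\dots,F_D$, together with $Q(x_1),\dots,Q(x_N)$
in the spherical case.

\begin{lemma}\label{lem:smooth}
Suppose that $X\in M_0^N$ consists of nonzero points and that
$x_1,\dots,x_D$ are unisolvent. Then the differential of $\Phi$ at $X$ is
surjective.
\end{lemma}

\noindent
{\bf Proof.}
A linear relation among the differentials of the components of $\Phi$ gives
a polynomial $P=\sum_{i=2}^Db_if_i$ and numbers $\beta_j$ with
$\nabla P(x_j)=\beta_jx_j$ for all $j$. Here $\nabla$ is the ambient
gradient, and $\beta_j=0$ in the affine case. In the spherical case
$x_j\cdot x_j=0$. In both cases, therefore, the polynomial
\[
z\cdot\nabla P(z)=\sum_{i=2}^D(\deg f_i)\,b_if_i(z)
\]
vanishes at all $x_j$. By unisolvence all $b_i$ are zero. Since $x_j\ne0$,
all $\beta_j$ are zero as well.
\qed

\medskip

The nodes in the next proposition are obtained from nodes on parallel
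hyperplanes, arranged as in the classical interpolation scheme of Berzolari
and Radon \cite{Ra}.

\begin{proposition}\label{prop:nodes}
Let $d\ge2$, $t\ge0$, and $N=D$. For all $s$ and $\lambda$ the set
$V(s,\lambda)$ contains a unisolvent list of nonzero points.
\end{proposition}

\noindent
{\bf Proof.}
We begin with an observation in one variable:
\begin{equation}\label{one-variable}
\text{any $n$ numbers are the first $n$ power sums of $n+1$ distinct points of $\C$.}
\end{equation}
Indeed, Newton's identities determine a monic polynomial of degree $n+1$ up
to its constant term, and this term can be chosen so that the roots are
simple.

The case $t=0$ is trivial. For $t\ge1$ we argue by induction on $d$.

\smallskip\noindent
{\bf Step 1: slicing $M_0$.}
We choose a linear form $u$ and a set $G\ni1$ of homogeneous polynomials,
of positive degree except for $1$, with the following two properties.
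Let $W_i$ be the span of the $g\in G$ of degree at most $i$, and let $n_i$
be the number of these $g$.

(i) The products $u^jg$ with $g\in G$, $j\ge 0$, and $j+\deg g\le t$ form a
basis of $\Pi_t$ on $M_0$.

(ii) For $a\ne0$ and $i\ge0$, the slice $M_0\cap\{u=a\}$ contains a list
$Y$ of $n_i$ points which is unisolvent for $W_i$ and for which the sums
$\sum_{y\in Y}g(y)$, $g\in G$, $1\le\deg g\le i$, take any prescribed values.

In the affine case, and in the spherical case with $d\ge3$, we take $u=z_d$
and let $G$ be the set of basic monomials not involving $z_d$. Then (i) is
clear. The slice is $\C^{d-1}$ or the quadric
$z_0^2+\dots+z_{d-1}^2=-a^2$. So (ii) is the induction hypothesis, or
(\ref{one-variable}) in the affine case with $d=2$.

In the spherical case with $d=2$ we take $u=z_0+iz_1$ and $v=z_0-iz_1$,
so that $M_0$ is given by $z_2^2=-uv$. Then (i) holds with
$G=\{v^\ell,\,z_2v^\ell:\ell\ge0\}$. On the slice $u=a$ the function $z_2$
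is a coordinate and $v=-z_2^2/a$. Thus $W_i$ becomes the space of
polynomials in $z_2$ of degree at most $2i$, and (ii) follows from
(\ref{one-variable}).

Note that (i) gives $n_0+\dots+n_t=D$.

\smallskip\noindent
{\bf Step 2: the case $s=0$, $\lambda=0$.}
The $t$ homogeneous equations
\begin{equation}\label{heights}
\sum_{i=0}^tn_ia_i^j=0,\qquad 1\le j\le t,
\end{equation}
have a nonzero solution $(a_0,\dots,a_t)\in\C^{t+1}$. If the nonzero $a_i$
took at most $t$ distinct values, then by Vandermonde's determinant a
nonempty sum of the positive numbers $n_i$ would vanish. Hence
$a_0,\dots,a_t$ are distinct and nonzero.

We place a list $Y_i$ of $n_i$ points on the slice $u=a_i$ and write
$\mu_i(g):=\sum_{y\in Y_i}g(y)$. By (i) and (\ref{heights}), the union
$X^0$ of the $Y_i$ lies in $V(0,0)$ provided that for every $g\in G$ of
degree $\ell$, $1\le\ell\le t$,
\begin{equation}\label{levels}
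\sum_{i=0}^ta_i^j\mu_i(g)=0,\qquad 0\le j\le t-\ell.
\end{equation}
Choose $Y_0$ arbitrarily. Suppose that $Y_0,\dots,Y_{\ell-1}$ have been
chosen, and that target values for all $\mu_i(g)$ with $1\le\deg g<\ell$
have been fixed. For $\deg g=\ell$, (\ref{levels}) is a nonsingular
Vandermonde system for $\mu_\ell(g),\dots,\mu_t(g)$, and we take its
solution as target values. Now the targets $\mu_\ell(g)$ are known for
$1\le\deg g\le\ell$. By (ii) we can choose $Y_\ell$, unisolvent for
$W_\ell$, which attains them. After $t$ steps all equations (\ref{levels})
hold.

The list $X^0$ is unisolvent. To see this, let $P=\sum_gb_g(u)g$, with
$\deg b_g\le t-\deg g$, vanish on $X^0$. Vanishing on $Y_t$ gives
$b_g(a_t)=0$ for all $g$, so $b_g=0$ when $\deg g=t$. The restriction of $P$
to the slice $u=a_{t-1}$ then lies in $W_{t-1}$. Vanishing on $Y_{t-1}$ gives
$b_g(a_{t-1})=0$ for all $g$, so $b_g=0$ when $\deg g=t-1$. Continuing in
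this way we get $P=0$.

\smallskip\noindent
{\bf Step 3: general $s$ and $\lambda$.}
By Lemma~\ref{lem:smooth}, $\Phi$ is a submersion at $X^0$. Hence for small
$\tau\ne0$ there is a unisolvent list $X^\tau$ of nonzero points, close to
$X^0$, which lies on $M_{\tau^2s}$ and satisfies
$F_i(X^\tau)=\tau^{\deg f_i}\lambda_i$ for $2\le i\le D$. Since the $f_i$
are homogeneous, $\tau^{-1}X^\tau$ is the required list.
\qed

\begin{corollary}\label{cor:smooth}
If $N\ge D$, then $V(0,0)$ contains a point at which the differential of
$\Phi$ is surjective.
\end{corollary}

\noindent
{\bf Proof.}
Choose any nonzero $x_{D+1},\dots,x_N\in M_0$. Obtain $x_1,\dots,x_D$ from
Proposition~\ref{prop:nodes} with $s=0$ and
$\lambda_i=-\sum_{j>D}f_i(x_j)$, and apply Lemma~\ref{lem:smooth}.
\qed

\section{Irreducibility}\label{sec:irreducible}

Let $H_p$ be the $\F_p$-span of $f_2,\dots,f_D$. Its nonzero elements are
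nonconstant on $M_0(\Fb)$.

\begin{definition}
A nonzero $P\in H_p$ is \emph{exceptional} if the level set
$\{x\in M_0(\Fb):P(x)=b\}$ fails to be irreducible for infinitely many
$b\in\Fb$.
\end{definition}

The proof of Theorem~\ref{thm:main} rests on the following two lemmas,
which are established in the appendix.

\begin{lemma}\label{lem:sums}
Let $p$ be sufficiently large in terms of $d$ and $t$, and let $P\in H_p$
be nonzero. Then $|S(P)|\le cp^{d-1/2}$. If $P$ is not exceptional, then
$|S(P)|\le cp^{d-1}$.
\end{lemma}

\begin{lemma}\label{lem:few}
If $t\ge3$, then $H_p$ contains at most $cp^{(D-1)/2}$ exceptional
polynomials.
\end{lemma}

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
We first consider $V_0:=V(0,0)$, which is given by homogeneous equations
with integer coefficients. Put $e:=dN-D+1$. By the orthogonality of
characters,
\[
\#V_0(\F_p)=p^{-(D-1)}\sum_{P\in H_p}S(P)^N .
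\]
By (\ref{LW}), the term $P=0$ of the sum equals $p^{dN}(1+O(p^{-1/2}))$.
By Lemmas~\ref{lem:sums} and \ref{lem:few}, for large $p$ the other terms
contribute at most
\[
cp^{D-1}p^{(d-1)N}+cp^{(D-1)/2}p^{(d-1/2)N}\le cp^{dN-1/2}
\]
in absolute value, where we used $N\ge D$. Therefore
\begin{equation}\label{asymptotic}
\#V_0(\F_p)=p^{e}\big(1+O(p^{-1/2})\big).
\end{equation}
By Lemma~\ref{lem:count}, the complex variety $V_0$ has dimension $e$ and
only one component of dimension $e$. On the other hand, $V_0$ is cut out of
the irreducible variety $M_0^N$ by $D-1$ equations, so each of its
components has dimension at least $e$. Hence $V_0$ is irreducible.

The codimension of $V_0$ in the ambient affine space equals the number of
components of $\Phi$. These homogeneous polynomials thus form a regular
sequence, and the ideal $I(0,0)$ has no embedded primes
\cite[Chapter 18]{Ei}. By Corollary~\ref{cor:smooth}, the scheme it defines
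is smooth at one point, hence generically reduced. Consequently $I(0,0)$
is prime.

Finally, the leading forms of the generators of $I(s,\lambda)$ are the
generators of $I(0,0)$. The theorem now follows from
Lemma~\ref{lem:leading}~(b).
\qed

\begin{remark}\label{rem:sharp}
{\rm
Let $N<D_{t-1}$, and let $\lambda$ be the vector of moments of any $N$
points of $M_1\cap\{z_d=0\}$. For lists on this hyperplane, the $D_{t-1}$
equations whose monomials are divisible by $z_d$ hold automatically. Hence
\[
\dim V(1,\lambda)\ge(d-1)N-(D-1-D_{t-1})>dN-D+1,
\]
and the conclusion of Theorem~\ref{thm:main} fails.
}
\end{remark}

\section{General position}\label{sec:position}

In this section $d\ge 2$, $t\ge3$, $N\ge D$, and $V:=V(s,\lambda)$. For a
nonempty set $J\subset\{1,\dots,N\}$ put
\[
\Delta_J(X):=\det\big(f_i(x_j)\big)_{1\le i\le\#J,\ j\in J}.
\]
If no $\Delta_J$ vanishes at $X$, then $X$ is in general position.

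The next proof uses the fact that an alternating polynomial of least degree
cannot lie in an ideal generated by symmetric forms of positive degree.
This is familiar from the theory of diagonal coinvariants \cite{Ha}.

\begin{theorem}\label{thm:position}
The product of all $\Delta_J$ does not vanish identically on $V$.
\end{theorem}

\noindent
{\bf Proof.}
We start with $\Delta:=\Delta_{\{1,\dots,N\}}$, whose degree is
$\delta:=\sum_{i=1}^N\deg f_i$. Suppose that $\Delta$ vanishes on $V$.
By Theorem~\ref{thm:main}, $\Delta\in I(s,\lambda)$. By
Lemma~\ref{lem:leading}~(a), in the coordinate ring of $M_s^N$ we have
\begin{equation}\label{representation}
\Delta=\sum_{i=2}^Da_i\,(F_i-\lambda_i),\qquad\deg a_i<\delta.
\end{equation}
The products $f_{i_1}(x_1)\cdots f_{i_N}(x_N)$ form a basis of this ring,
and each $a_i$ is a combination of such products of degree less than
$\delta$. In a product of degree less than $\delta$, two of the indices
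$i_1,\dots,i_N$ coincide. It is therefore annihilated by the
antisymmetrization operator $\Alt$ over the permutations of the nodes.
The $F_i$ are symmetric, so (\ref{representation}) gives
\[
\Delta=\Alt\Delta=\sum_{i=2}^D(\Alt a_i)(F_i-\lambda_i)=0.
\]
This is impossible, since $\Delta$ is a signed sum of $N!$ distinct basis
elements.

Now fix $n\le N$. Laplace expansion of $\Delta$ along its first $n$ rows
shows that some $\Delta_J$ with $\#J=n$ does not vanish identically on $V$.
As $V$ is invariant under permutations of the nodes, the same holds for
every $J$ with $\#J=n$. Since $V$ is irreducible, it holds for the product
of all $\Delta_J$.
\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:real}.}
Take $s=1$ and $\lambda_i=F_i(X)$, so that $X\in V$. By nondegeneracy the
differential of $\Phi$ at $X$ is surjective. Hence near $X$ the set $V$ is
the graph of a holomorphic map of $e=dN-D+1$ of the coordinates, and this
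map is real for real arguments. A polynomial which vanishes at all real
points of $V$ near $X$ therefore vanishes on a neighborhood of $X$ in $V$.
By irreducibility it vanishes on $V$. In other words:
\begin{equation}\label{dense}
\text{the real points of $V$ in any neighborhood of $X$ are Zariski dense in $V$.}
\end{equation}
In particular, by Theorem~\ref{thm:position}, some of them are in general
position.

For a pair $A=\{i,j\}$ let $\rho_A:=(x_i-x_j)\cdot(x_i-x_j)$. Suppose that
$\rho_A=\rho_B$ on $V$ for some $A\ne B$. Permuting the nodes, we get
$\rho_{A'}=\rho_{B'}$ on $V$ whenever $\#(A'\cap B')=\#(A\cap B)$. Since
$N\ge5$, these equalities connect all pairs, so all $\rho_A$ agree on $V$.
A real point of $V$ in general position then consists of $N$ distinct
equidistant points of $\R^{d+1}$ or $\R^d$. This forces $N\le d+2$, whereas
$N\ge D_3>d+2$.

Thus $\prod_J\Delta_J\prod_{A\ne B}(\rho_A-\rho_B)$ does not vanish
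identically on $V$, and (\ref{dense}) completes the proof.
\qed

\section{Application to spherical designs}\label{sec:designs}

To apply Theorem~\ref{thm:real} we need nondegenerate designs. They come
from the following two results. Below $\nabla$ is the tangential gradient,
$\dist$ is the geodesic distance, and $\|P\|:=\int|\nabla P|\,d\sigma$.

\begin{theorem}[{\cite[Theorem 1]{BRV}}]\label{thm:BRV}
For every $d$ there is a constant $C_d$ such that $\Sp^d$ carries a
$t$-design with $N$ points whenever $N\ge C_dt^d$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.1 and \S3.3, with $c=1$]{XX}}]\label{thm:XX}
There are absolute constants $a,C,T>0$ with the following property. For
$t\ge T$ and $N\ge t^2$ there are points $y_1,\dots,y_N\in\Sp^2$ at mutual
distances at least $1/(30\sqrt N)$ such that, for $P\in\Pi_t$ and $0<r\le1$,
\[
\frac1N\sum_j|\nabla P(y_j)|\ge a\|P\|,
\qquad
\frac1N\sum_j\sup_{\dist(x,y_j)\le r/\sqrt N}|\nabla P(x)-\nabla P(y_j)|
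\le Cr\|P\|.
\]
Moreover, there is a $t$-design $x_1,\dots,x_N$ with
$\dist(x_j,y_j)\le r_0/\sqrt N$, where $r_0=\min\{1/120,\,a/(8C)\}$.
\end{theorem}

\begin{theorem}\label{thm:designs}
There is a spherical $t$-design of $N$ points in general position, with all
mutual distances different, in each of the following cases:

$(a)$ on $\Sp^d$, $d\ge2$, for $t\ge3$ and every $N\ge2^dC_dt^d$;

$(b)$ on $\Sp^2$, for $t\ge\max\{T,3\}$ and every $N\ge(t+1)^2$.

\noindent
In case $(b)$ the points can be taken at mutual distances at least
$1/(61\sqrt N)$.
\end{theorem}

\noindent
{\bf Proof.}
(a) Let $X$ be a $2t$-design with $N$ points, given by
Theorem~\ref{thm:BRV}. If a real $P\in\Pi_t$ vanishes on $X$, then
$\int P^2d\sigma=0$. Hence $N\ge D$. On the sphere,
\[
|\nabla P|^2=\sum_{i<k}(z_i\partial_kP-z_k\partial_iP)^2\in\Pi_{2t}.
\]
If $\nabla P$ vanishes on $X$, it follows that $\int|\nabla P|^2d\sigma=0$,
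and $P$ is constant. Thus $X$ is a nondegenerate $t$-design, and
Theorem~\ref{thm:real} applies.

(b) The design from Theorem~\ref{thm:XX} satisfies
\[
\frac1N\sum_j|\nabla P(x_j)|\ge(a-Cr_0)\|P\|\ge\frac{7a}{8}\|P\|,
\qquad P\in\Pi_t,
\]
so it is nondegenerate. Its points are at least $1/(60\sqrt N)$ apart.
Since $N\ge(t+1)^2=D$, it remains to apply Theorem~\ref{thm:real} with a
sufficiently small perturbation.
\qed

\section{Appendix}\label{appendix}

\noindent
{\bf Proof of Lemma~\ref{lem:leading}.}
(a) Let $g=\sum_ia_ig_i$ and suppose that
$E:=\max_i(\deg a_i+\deg g_i)>\deg g$. If $a_i'$ is the homogeneous part of
$a_i$ of degree $E-\deg g_i$, then $\sum_ia_i'g_i^*=0$. The relations among
the members of a regular sequence are generated by the trivial ones. Hence
$a_i'=\sum_jb_{ij}g_j^*$, where the $b_{ij}=-b_{ji}$ are homogeneous of
degree $E-\deg g_i-\deg g_j$. Replacing $a_i$ by $a_i-\sum_jb_{ij}g_j$
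leaves $g$ unchanged and lowers $E$. We repeat this until $E\le\deg g$.

(b) By (a), the leading form of every element of $I$ lies in $I^*$.
So $\C[z]/I^*$ is the graded ring associated with the filtration of
$\C[z]/I$ by degree. If the former is a domain, so is the latter. The
spaces of elements of degree at most $n$ in the two rings have equal
dimensions for each $n$, so the rings have the same Krull dimension.
\qed

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:sums}.}
We follow Hooley \cite{Ho}. Let $q=p^n$ and, for $b\in\F_q$, let $r(b)$ be
the number of $x\in M_0(\F_q)$ with $P(x)=b$. The numbers $S_n(aP)$,
$a\in\F_p^\times$, are Fourier coefficients of the function $r-q^{d-1}$ on
$\F_q$ at distinct nontrivial characters. By Parseval's identity,
\begin{equation}\label{Parseval}
\sum_{a\in\F_p^\times}|S_n(aP)|^2\le q\sum_{b\in\F_q}\big(r(b)-q^{d-1}\big)^2.
\end{equation}
Every level set of $P$ has dimension $d-1$, so $r(b)\le cq^{d-1}$. The
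right-hand side of (\ref{Parseval}) is therefore at most $cq^{2d}$.

Suppose now that $P$ is not exceptional. The pairs $(P,b)$ for which the
level set is not geometrically irreducible form a constructible subset of
an affine space over $\Z$ \cite[Th\'eor\`eme 9.7.7]{EGA}. This subset is
described by a fixed Boolean combination of polynomial equations with
integer coefficients. If its slice at a given $P$ is finite, it thus has at
most $c$ elements, uniformly in $p$ and $P$. For all other $b$, (\ref{LW})
gives $|r(b)-q^{d-1}|\le cq^{d-3/2}$. The right-hand side of
(\ref{Parseval}) is then at most
\[
q\big(q\cdot cq^{2d-3}+cq^{2d-2}\big)\le cq^{2d-1}.
\]
We have shown that
\begin{equation}\label{moment}
\sum_{a\in\F_p^\times}|S_n(aP)|^2\le cp^{n\omega},\qquad n\ge1,
\end{equation}
with $\omega=2d$ in general, and with $\omega=2d-1$ if $P$ is not
exceptional.

Write $S_n(P)=\sum_\nu m_\nu\alpha_\nu^n$ as in Theorem~\ref{thm:Deligne}.
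We may assume that the sum is not empty, and we put $w:=\max_\nu w_\nu$.
For $a\in\F_p^\times$ choose an automorphism $\gamma$ of
$\overline{\mathbb Q}$ which takes $e^{2\pi i/p}$ to $e^{2\pi ia/p}$. Then
$S_n(aP)=\sum_\nu m_\nu\gamma(\alpha_\nu)^n$. The numbers
$\gamma(\alpha_\nu)$ are distinct and have moduli $p^{w_\nu/2}$. Hence
\[
\lim_{L\to\infty}\frac1L\sum_{n=1}^Lp^{-nw}|S_n(aP)|^2
=\sum_{\nu:\,w_\nu=w}m_\nu^2\ge1.
\]
If $w\ge\omega$, then summing over $a$ and using (\ref{moment}) gives
$p-1\le c$. For large $p$ we therefore have $w\le\omega-1$, and
\[
|S(P)|\le\sum_\nu|m_\nu|\,p^{w/2}\le cp^{(\omega-1)/2}.
\]
This yields both estimates.
\qed

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:few}.}
We first show that an exceptional $P$ is a composition, which is a form of
the Bertini--Krull theorem. Let $A$ be the coordinate ring of $M_0$ over
$\Fb$ and let $K$ be its field of fractions. By the constructibility used
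above, the geometric generic fiber of $P$ is reducible. Hence the algebraic
closure $L$ of $\Fb(P)$ in $K$ has finite degree $k\ge2$ over $\Fb(P)$.

Let $B$ be the integral closure of $\Fb[P]$ in $L$. Since $A$ is normal,
$B\subset A$. Since $M_0$ is rational, L\"uroth's theorem shows that $L$ is
a field of rational functions in one variable. So $B$ is the coordinate
ring of the projective line with a nonempty finite set of points removed.
The units of $B$ are constants, because those of $A$ are, and thus exactly
one point is removed. Therefore $B=\Fb[R]$ for some $R\in A$, and
\[
P=\varphi(R),\qquad\deg\varphi=k\ge2,\qquad kr\le t,
\quad\text{where } r:=\deg R\ge1.
\]

The generator $R$ is unique up to an affine change. We normalize it so that
$R(0)=0$ and its first nonzero coefficient in the basis $f_2,f_3,\dots$
equals $1$. The Galois group of $\Fb/\F_p$ fixes $P$ and hence preserves
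$B$. It therefore fixes $R$ and $\varphi$, so both have coefficients in
$\F_p$. Also $\varphi(0)=0$. For given $k$ and $r$ there are at most
$2p^{D_r-2}$ choices of $R$ and $p^k$ choices of $\varphi$. It remains to
prove that
\begin{equation}\label{dimension}
2(D_r+k-2)<D_t
\qquad\text{for } k\ge2,\ r\ge1,\ kr\le t,\ t\ge3.
\end{equation}

By (\ref{increasing}), $h_{r+\ell}\ge h_\ell+r$ for all $\ell$, and
$h_\ell\ge4$ for $\ell>2r$. Hence
\[
D_t=D_r+\sum_{\ell=1}^rh_{r+\ell}+\sum_{\ell=2r+1}^th_\ell
\ge2D_r+r^2-1+4(t-2r).
\]
If $r\ge2$, then $r^2-1>0$ and $4(t-2r)\ge4(k-2)r\ge2(k-2)$. If $r=1$, then
$4(t-2)>2(t-2)\ge2(k-2)$, because $t\ge3$. In both cases (\ref{dimension})
follows.
\qed

\begin{thebibliography}{99}

\bibitem{Bo}
E. Bombieri, On exponential sums in finite fields, II,
Invent. Math. 47 (1978), 29--39.

\bibitem{BRV}
A. Bondarenko, D. Radchenko, M. Viazovska,
Optimal asymptotic bounds for spherical designs,
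Ann. of Math. 178 (2013), 443--452.

\bibitem{BV}
T. Browning, P. Vishe,
Rational curves on smooth hypersurfaces of low degree,
Algebra Number Theory 11 (2017), 1657--1675.

\bibitem{CMS}
J. Cahill, D. G. Mixon, N. Strawn,
Connectivity and irreducibility of algebraic varieties of finite unit norm
tight frames, SIAM J. Appl. Algebra Geom. 1 (2017), 38--72.

\bibitem{CFL}
X. Chen, A. Frommer, B. Lang,
Computational existence proofs for spherical $t$-designs,
Numer. Math. 117 (2011), 289--305.

\bibitem{CW}
X. Chen, R. S. Womersley,
Existence of solutions to systems of underdetermined equations and
spherical designs, SIAM J. Numer. Anal. 44 (2006), 2326--2341.

\bibitem{CKW}
A. Conca, C. Krattenthaler, J. Watanabe,
Regular sequences of symmetric polynomials,
Rend. Semin. Mat. Univ. Padova 121 (2009), 179--199.

\bibitem{De}
P. Deligne, La conjecture de Weil, II,
Publ. Math. IH\'ES 52 (1980), 137--252.

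\bibitem{DGS}
P. Delsarte, J. M. Goethals, J. J. Seidel,
Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.

\bibitem{Ei}
D. Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry,
Springer, New York, 1995.

\bibitem{EGA}
A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).

\bibitem{Ha}
M. Haiman, Conjectures on the quotient ring by diagonal invariants,
J. Algebraic Combin. 3 (1994), 17--76.

\bibitem{HS}
R. H. Hardin, N. J. A. Sloane,
McLaren's improved snub cube and other new spherical designs in three
dimensions, Discrete Comput. Geom. 15 (1996), 429--441.

\bibitem{Ho}
C. Hooley, On exponential sums and certain of their applications,
in: Journ\'ees Arithm\'etiques 1980, London Math. Soc. Lecture Note Ser. 56,
Cambridge Univ. Press, 1982, 92--122.

\bibitem{LW}
S. Lang, A. Weil, Number of points of varieties in finite fields,
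Amer. J. Math. 76 (1954), 819--827.

\bibitem{Ra}
J. Radon, Zur mechanischen Kubatur, Monatsh. Math. 52 (1948), 286--300.

\bibitem{XX}
Zhiqiang Xu, Zili Xu,
Spherical $t$-designs on $\Sp^2$ for every
$N\ge(\frac{4}{\pi\sqrt3}+o(1))t^2$, arXiv:2612.32057, 2026.

\bibitem{Sq}
Spherical $t$-designs on $\Sp^2$ with exactly $(t+1)^2$ points,
arXiv:2612.37120, 2026.

\end{thebibliography}

\end{document}
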